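# Generalized stacking fault curvature and dislocation splitting: a logarithmic correction to the dissociation width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the two terms that follow the classical elastic result for the width of a dissociated dislocation. The setting is the Peierls–Nabarro model with a multicomponent displacement and a general smooth γ-surface, and no trial profile is used. For a small fault energy the width is $d=d_0+A\log d_0+B+O(d_0^{-1}\log^2d_0)$, where $d_0$ is the classical value. The coefficient $A$ is explicit in the curvatures of the γ-surface at the fault and at the perfect crystal, and it can have either sign. The classical formula is therefore not an upper estimate, and its error is in general unbounded. We show that the law holds for the cores of lowest energy, and we obtain the corresponding dissociation path and Peierls stress.

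## I. Introduction

Stacking fault energies are commonly inferred from the distance $d$ between two partial dislocations. For Burgers vectors $b_1,b_2$, elastic matrix $K$ and fault energy $\gamma_f$, linear elasticity gives [1]

$$d_0=\frac{b_1\cdot Kb_2}{2\pi\gamma_f}.\tag{1}$$

This treats the cores as points. The Peierls–Nabarro (PN) model [2], with restoring forces taken from the γ-surface [3], allows one to ask what the cores change.

Cockayne and Vitek [4] studied this question, and Schoeck [5] treated the two-component model with arctangent trial functions. Mryasov, Gornostyrev and Freeman [6] used Lejček's pole expansion [7]. They found that the path of the displacement misses the fault point, and they corrected Eq. (1) by a power series in $\zeta/d$, where $\zeta$ is the core width. They concluded that the classical relation is an upper estimate. Later work includes phase-field computations [8] and an approximate analytic correction due to the deviation of the path [9].

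The rigorous results known to us concern leading-order energies. Bach *et al.* [10] derived the fault term from a lattice model. Garroni and Palladino [11] derived it from a scalar nonlocal energy with metastable wells. Neither resolves $d$ on the scale of the core.

Here we prove that

$$d=d_0+A\log d_0+B+O\!\Big(\frac{\log^2d_0}{d_0}\Big),\qquad A=\frac{Kb_1\cdot(H_f^{-1}-H_0^{-1})Kb_2}{\pi\,b_1\cdot Kb_2}.\tag{2}$$

The matrices $H_f$ and $H_0$ are the Hessians of the γ-surface at the fault and at the perfect crystal. The bounded term $B$ is explicit in these data and in the dipole moments of the two cores. To our knowledge the logarithmic term is new, even for one displacement component.

The logarithm has a simple origin. Each partial has two $1/x$ tails, one in the perfect crystal and one in the ribbon. If the two regions differ in stiffness, the tails are unequal and the dipole moment of the partial diverges logarithmically. Equation (2) is the two-partial case of a force law that we prove for any number of partials.

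## II. Approach and Method

The displacement $u:\mathbb R\to\mathbb R^n$ across the slip plane satisfies $\tfrac12K\Lambda u+\nabla\gamma(u)=0$, where

$$\Lambda u(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u(x)-u(t)}{(x-t)^2}\,dt=\frac1\pi\,\mathrm{p.v.}\!\int\frac{u'(t)}{x-t}\,dt .$$

The matrix $K$ is symmetric and positive definite. For isotropic media its eigenvalues are $\mu$ (screw) and $\mu/(1-\nu)$ (edge). Taking $(K/2)^{1/2}u$ as the new unknown gives

$$\Lambda u+\nabla W(u)=0,\tag{3}$$

where $W$ is the γ-surface in the new coordinates. We use these coordinates unless $K$ appears explicitly.

We assume that $W$ is smooth with bounded derivatives. Bounded solutions are then smooth with bounded derivatives, by the usual bootstrap in $u=(1+\Lambda)^{-1}(u-\nabla W(u))$.

*Resolved solutions.* – Let $a_0,\dots,a_N$ be critical points of $W$ with $D^2W\ge\lambda>0$ within distance $\delta$ of each. Put

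$$b_j=a_j-a_{j-1},\qquad W_k=W(a_k),\qquad S_k=D^2W(a_k)^{-1}.$$

Given $x_1<\dots<x_N$, let $u^0$ and $S$ be the step functions equal to $a_k$ and $S_k$ on $(x_k,x_{k+1})$, with $x_0=-\infty$ and $x_{N+1}=\infty$. Define

$$r(x)=\min_j|x-x_j|,\qquad d=\min_j(x_{j+1}-x_j),\qquad \sigma(x)=\Lambda u^0=\frac1\pi\sum_j\frac{b_j}{x-x_j}.$$

Thus $\sigma$ is the stress of point dislocations.

We call a solution of Eq. (3) *resolved*, with constants $M$ and $R\ge2$, if

- $|u|\le M$, $u(-\infty)=a_0$ and $u(+\infty)=a_N$;
- $|u-u^0|\le\delta$ wherever $r\ge R$;
- $d\ge8R$.

Nothing else is assumed about the cores, and $b_j=0$ is allowed. Constants $C$ and $O(\cdot)$ terms depend on $n,N,\lambda,\delta,M,R$ and the derivative bounds of $W$, but not on the positions $x_j$.

Write

$$\rho=u',\qquad w=u-u^0,\qquad \Omega=\{r>1\},\qquad q=w+\mathbf 1_\Omega S\sigma,$$

and introduce the weights

$$\omega_1(s)=(1+s^2)^{-1/2},\qquad \omega_2(s)=\frac{\log(3+s^2)}{1+s^2}.$$

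*Tails.* – The next lemma extends the scalar tail estimates of Refs. [12,13] to systems with several cores and unequal wells.

**Lemma 1.** *A resolved solution satisfies $|w|\le C\omega_1(r)$ and $|\rho|+|q|\le C\omega_2(r)$.*

*Proof.* (a) Suppose that $|f|+(1+r)^2|f''|\le C\omega_1(r)$. We claim that $|\Lambda f|\le C\omega_2(r)$.

Split the integral at $|t-x|=s:=(1+r(x))/2$. The inner part is $O(s^{-2})$ by Taylor's formula. In the outer part, the term $f(x)$ gives $O(s^{-2})$. The term $f(t)$ gives $O(s^{-2}\log(2+s))$ from points with $r(t)<s$, and $O(s^{-2})$ from the rest. This proves the claim.

The same splitting, together with the integrability of $\omega_2$, gives $|\Lambda\omega_i|\le C\omega_2\le C\omega_i$ for $i=1,2$.

(b) Let $\omega$ be $\omega_1$ or $\omega_2$. Suppose that $v$ is bounded by $C$, tends to zero at infinity, is smooth on $\{r>1\}$, and satisfies

$$v\cdot\Lambda v+\lambda|v|^2\le C_0|v|\,\omega(r)\quad\text{on }\{r>R\}.\tag{4}$$

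We claim that $|v|\le C\omega(r)$.

Put $\phi=\sum_j\omega((x-x_j)/L)$. By (a) and scaling we can fix $L\ge1$ so that $|\Lambda\phi|\le\lambda\phi/2$. Then $\omega(r)\le\phi\le C\omega(r)$. Choose $P\ge2C_0/\lambda$ so that $|v|\le P\phi$ on $\{r\le R\}$.

If $|v|-P\phi$ is positive somewhere, it attains its maximum at a point $x_*$ with $r(x_*)>R$. Let $\hat v=v(x_*)/|v(x_*)|$. The scalar function $\hat v\cdot v-P\phi$ also has a global maximum at $x_*$, so $\hat v\cdot\Lambda v\ge P\Lambda\phi$ there. Equation (4) at $x_*$ gives

$$C_0\phi\ge\hat v\cdot\Lambda v+\lambda|v|>\tfrac12\lambda P\phi\ge C_0\phi,$$

a contradiction.

(c) On $\{r>R\}$ we have $\Lambda w+\nabla W(a_k+w)=-\sigma$ and $w\cdot\nabla W(a_k+w)\ge\lambda|w|^2$. Step (b) gives the bound on $w$.

Next, $\Lambda\rho+D^2W(u)\rho=0$. Also $\rho\to0$ at infinity, because $u$ has limits and $u''$ is bounded. Step (b) gives the bound on $\rho$.

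Finally, cut off $S\sigma$ smoothly to get a function $f$ that equals $S\sigma$ on $\Omega$ and vanishes for $r\le1/2$. It satisfies the hypothesis of (a). For $v=w+f$ and $r>R$,

$$\Lambda v+S_k^{-1}v=\big[S_k^{-1}w-\nabla W(a_k+w)\big]+\Lambda f=O(\omega_1(r)^2)+O(\omega_2(r)).$$

Step (b) bounds $v$. The difference $q-v$ is bounded and supported in $\{r\le1\}$. ∎

*Force identity.* – Multiply Eq. (3) by $\chi\rho$, with $\chi\in C_c^\infty$. Integrate, and symmetrize the double integral, which is legitimate since $\rho\in L^1\cap L^2$. This gives

$$\int\chi'\,W(u)\,dx=\frac1{2\pi}\iint k(x,t)\,\rho(x)\cdot\rho(t)\,dx\,dt,\qquad k(x,t)=\frac{\chi(x)-\chi(t)}{x-t}.\tag{5}$$

This is a form of the known Hamiltonian identity for the model [12].

Suppose that $W_0=W_N=0$. Apply Eq. (5) to $L\chi(x/L)$, where $\chi(x)=x$ near zero, and let $L\to\infty$. Dominated convergence gives Foreman's sum rule [14],

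$$\int W(u)\,dx=\frac{|a_N-a_0|^2}{2\pi}.\tag{6}$$

*Energy of a core.* – To show that actual cores are resolved, we consider a family $W^\varepsilon$ of γ-surfaces. It is smooth in $(\varepsilon,u)$ and periodic under a lattice $\mathcal L$ of rank $n$. We fix a nonzero $b\in\mathcal L$ and make two assumptions.

**(F1)** $W^0\ge0$, and its zero set $Z\supset\mathcal L$ consists of nondegenerate minima. For small $\varepsilon>0$ these continue to a set $Z^\varepsilon$ of local minima. The points of $\mathcal L$ remain minima with energy zero. The other minima, the faults, have energy at least $c_0\varepsilon$, where $c_0>0$.

A *chain* is a finite sequence of wells from $0$ to $b$ with distinct consecutive entries. Its *cost* is the sum of the squared steps, as in Frank's rule [1].

**(F2)** There is a unique cheapest chain $a_0,\dots,a_N$ in $Z$, and $N\ge2$. Among chains in $\mathcal L$, the single step $(0,b)$ is the unique cheapest.

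Only finitely many chains have cost below a given bound. Hence (F2) persists in $Z^\varepsilon$ with a uniform gap between the cheapest cost and the others. From now on $a_k$ denotes the continued well, and

$$\beta=\frac1{2\pi}\Big(|b|^2-\sum_j|b_j|^2\Big)\ge c>0 .$$

By (F1), $W^\varepsilon\ge c\,\mathrm{dist}(\cdot,Z^\varepsilon)^2$. We fix $\delta$ and $\lambda$ so that the $\delta$-balls about the wells are disjoint and $D^2W^\varepsilon\ge\lambda$ on them.

Let $\theta(x)=\frac12+\frac1\pi\arctan x$ and $\mathcal A=b\theta+H^{1/2}(\mathbb R;\mathbb R^n)$. The energy on $\mathcal A$, with its divergent constant removed, is

$$E(u)=Q(u)+\int W^\varepsilon(u)\,dx,\qquad Q(u)=\frac1{4\pi}\int\frac{|\hat\rho(\xi)|^2-|b|^2e^{-2|\xi|}}{|\xi|}\,d\xi .$$

The functional $Q$ is translation invariant. With $E_b=|b|^2/2\pi$, direct computation gives

$$Q(u+\varphi)=Q(u)+\langle\Lambda u,\varphi\rangle+\tfrac12\langle\varphi,\Lambda\varphi\rangle,\qquad Q(u(\cdot/L))=Q(u)-E_b\log L,\tag{7}$$

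$$Q\Big(\sum_ic_i\,\theta(\cdot-y_i)\Big)=-\frac1{2\pi}\sum_{i<l}c_i\cdot c_l\,\log\Big(1+\frac{(y_i-y_l)^2}4\Big)\quad\text{if }\sum_ic_i=b.\tag{8}$$

The trial function $\sum_jb_j\theta(x-j/\varepsilon)$ has bounded misfit energy. Therefore

$$\inf_{\mathcal A}E\le\beta\log\varepsilon+C.\tag{9}$$

The matching lower bound uses a clustering argument of the kind familiar from vortex theory [15].

**Lemma 2.** *Let $\varepsilon$ be small, and let $u\in\mathcal A$ satisfy $\|u'\|_2+\int W^\varepsilon(u)\le\Gamma$. With constants $C$ depending on $\Gamma$, the following hold.*

*(i) $E(u)\ge\beta\log\varepsilon-C$.*

*(ii) Suppose also that $E(u)\le\beta\log\varepsilon+\Gamma$ and $\varepsilon<\varepsilon(\Gamma)$. Then there are $x_1<\dots<x_N$, with spacings between $1/(C\varepsilon)$ and $C/\varepsilon$, such that $\|u-u^0\|_2+\|u\|_\infty\le C$. Here $u^0$ is the step function of the cheapest chain with jumps at the $x_j$.*

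*Proof.* The function $u$ is $\frac12$-Hölder continuous. Each point with $\mathrm{dist}(u,Z^\varepsilon)>\delta$ therefore contributes a fixed amount to $\int W^\varepsilon(u)$ within unit distance. These points are thus covered by at most $C$ disjoint intervals of length at most $C$, with midpoints $y_i$.

On each complementary interval, $u$ stays near a single well. Let $z$ be the step function that takes these well values and has jumps $c_i$ at $y_i$. Then $|c_i|\le C$ and $\|u-z\|_2+\|u\|_\infty\le C$.

Put $\tilde u=\sum c_i\theta(\cdot-y_i)$. Both $\|\Lambda\tilde u\|_2$ and $\|u-\tilde u\|_2$ are bounded, so Eq. (7) gives $Q(u)\ge Q(\tilde u)-C$.

Call the intervals between the $y_i$ *gaps*, including the two unbounded ones. For $t\ge1$, read off the values of $z$ on the gaps longer than $t$ and delete consecutive repetitions. This gives a chain, whose cost we call $\Sigma(t)$.

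These gaps divide the $y_i$ into clusters of diameter at most $Ct$. The difference $|b|^2-\Sigma(t)$ is the sum of $2c_i\cdot c_l$ over pairs $i<l$ in different clusters. Two points lie in different clusters exactly when $t$ is less than the longest gap between them, and that gap is comparable to their distance. Equation (8) therefore gives

$$Q(\tilde u)=\frac1{2\pi}\int_1^\infty\big(\Sigma(t)-|b|^2\big)\frac{dt}t+O(1).$$

Let $D$ be the larger of $1$ and the length of the longest gap on which $z$ is a fault. For $t\ge D$ the chain lies in $\mathcal L$. Call $t$ *good* in either of two cases:

- $t<D$ and the chain is $(a_0,\dots,a_N)$;
- $t\ge D$ and the chain is $(0,b)$.

Let $\Theta$ be the $dt/t$ measure of the remaining scales. By (F2), $Q(\tilde u)\ge-\beta\log D+c\Theta-C$. By (F1), $\int W^\varepsilon(u)\ge c_0\varepsilon D-C$. Hence

$$E(u)\ge\beta\log\varepsilon+\big[c_0\varepsilon D-\beta\log(\varepsilon D)\big]+c\Theta-C.$$

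The bracket is bounded below, which proves (i).

Under the hypothesis of (ii), $1/C\le\varepsilon D\le C$ and $\Theta\le C$. There are then good scales $t_1<t_2<D\le t_3$ with $t_1\le C$, $t_2\ge D/C$ and $t_3\le CD$.

At scale $t_1$ exactly $N$ clusters have a nonzero total jump, and these jumps are $b_1,\dots,b_N$. Choose $x_j$ in the $j$-th of them. Then $z=u^0$ outside the clusters, which have bounded total length. This gives the $L^2$ bound.

The $a_k$ are distinct, since a cheapest chain has no loop. Among gaps longer than $t_1$, the value $a_k$ thus occurs only between $x_k$ and $x_{k+1}$. Goodness of $t_2$ gives $x_{k+1}-x_k\ge t_2$. Goodness of $t_3$ excludes any gap longer than $t_3$ between $x_1$ and $x_N$, so $x_N-x_1\le Ct_3$. ∎

## III. Results and Discussion

*Forces between partials.* – For a resolved solution, define the dipole moment of each core and the stress exerted on it by the others:

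$$m_i=\int_{|x-x_i|<d/2}q\,dx,\qquad \tau_i=\frac1\pi\sum_{l\ne i}\frac{b_l}{x_i-x_l}.$$

The $m_i$ are bounded, by Lemma 1. Put

$$e=\tfrac12\,\sigma\cdot S\sigma,\qquad G=\int_\Omega e\,dx .$$

The quantity $G$ is an elementary function of the positions. Define

$$\mathcal E=\sum_j(W_{j-1}-W_j)x_j-\frac1\pi\sum_{i<l}b_i\cdot b_l\log|x_i-x_l|+\sum_im_i\cdot\tau_i-G.\tag{10}$$

The first two sums are the classical energy. The third couples the core dipoles to the stress. The last term is the energy gained by relaxation within the wells.

**Theorem 1.** *For every resolved solution with $N\ge2$ and every $j$,*

$$\frac{\partial\mathcal E}{\partial x_j}=O\!\Big(\frac{\log^2d}{d^3}\Big),$$

*where the $m_i$ are held fixed in the derivative.*

*Proof.* Apply Eq. (5) with $\chi(x)=\chi_0((x-x_j)/d)$. Here $\chi_0=1$ on $[-\frac14,\frac14]$, and $\chi_0$ is supported in $(-\frac12,\frac12)$. Write $\eta=d^{-3}\log^2d$.

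On the support of $\chi'$ we have $r\ge d/4$. Lemma 1 gives $W(u)=W(u^0)+e+O(d^{-3}\log d)$ there. The left side of Eq. (5) is therefore

$$W_{j-1}-W_j+\int\chi'e+O(\eta).\tag{11}$$

On the right side, insert $\rho=\sum_ib_i\delta_{x_i}+w'$, with $w'$ the distributional derivative, and integrate by parts. Since $\chi(x_i)=\delta_{ij}$ and $\chi'(x_i)=0$, the result is

$$b_j\cdot\tau_j-\int\psi'\cdot w+\frac1{2\pi}\iint\partial_x\partial_tk\;w(x)\cdot w(t),\tag{12}$$

where

$$\psi(t)=\frac1\pi\sum_ik(x_i,t)\,b_i=\chi(t)\sigma(t)-\frac{b_j}{\pi(t-x_j)}.$$

The function $\psi$ is smooth. Put $\varpi(x)=(1+(x-x_j)^2/d^2)^{-1}$. Scaling and the compact support of $\chi_0$ give

$$|\partial_x\partial_tk|\le Cd^{-3}\varpi(x)\varpi(t),\qquad|\psi'|\le Cd^{-2}\varpi,\qquad|\psi''|\le Cd^{-3}.$$

By Lemma 1, $\int\varpi|w|\le C\log d$. The double integral in Eq. (12) is thus $O(\eta)$.

Now substitute $w=q-\mathbf 1_\Omega S\sigma$, and consider the term with $q$. On $|t-x_i|<d/2$, replacing $\psi'(t)$ by $\psi'(x_i)$ costs at most

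$$Cd^{-3}\int_0^ds\,\omega_2(s)\,ds=O(\eta).$$

On $\{r\ge d/2\}$ we have $|q|\le Cd^{-2}\log d$, while $\int|\psi'|\le C/d$. Finally, $\psi'(x_i)=\partial\tau_i/\partial x_j$ for every $i$, including $i=j$. Hence

$$\int\psi'\cdot q=\frac{\partial}{\partial x_j}\sum_im_i\cdot\tau_i+O(\eta).$$

The remaining term can be computed exactly. On $\Omega$ the matrix $S$ is locally constant, and $\psi'=(\chi\sigma)'+\partial\sigma/\partial x_j$. So

$$\psi'\cdot S\sigma=\chi'e+(\chi e)'+\frac{\partial e}{\partial x_j}.$$

The integral of $(\chi e)'$ over $\Omega$ is $e(x_j-1)-e(x_j+1)$. This is precisely the contribution to $\partial G/\partial x_j$ from the moving endpoints of $\Omega$. Therefore

$$\int_\Omega\psi'\cdot S\sigma=\int\chi'e+\frac{\partial G}{\partial x_j}.$$

Equate (11) and (12). The terms $\int\chi'e$ cancel, leaving

$$W_{j-1}-W_j-b_j\cdot\tau_j+\frac{\partial}{\partial x_j}\Big(\sum_im_i\cdot\tau_i-G\Big)=O(\eta).$$

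The left side is $\partial\mathcal E/\partial x_j$. ∎

The proof uses neither minimality nor uniqueness of the cores, so it also covers metastable ones.

*Dissociation width and γ-surface curvature.* – Take $N=2$, with $W_0=W_2=0$, $W_1=\gamma_f$ and $S_0=S_2$. Put

$$\Delta_{il}=b_i\cdot(S_1-S_0)b_l,\qquad \beta=\frac{b_1\cdot b_2}\pi,\qquad d_0=\frac\beta{\gamma_f}.$$

**Theorem 2.** *Suppose that $\beta\ge c>0$. For resolved solutions with $d$ large,*

$$\gamma_f=\frac\beta d\Big[1+\frac{A\log d+B}{d}+O\Big(\frac{\log^2d}{d^2}\Big)\Big],\tag{13}$$

*where*

$$A=\frac{2\Delta_{12}}{\pi\,b_1\cdot b_2},\qquad B=\frac{b_1\cdot m_2-b_2\cdot m_1}{b_1\cdot b_2}+\frac{\Delta_{11}+\Delta_{22}-4\Delta_{12}}{2\pi\,b_1\cdot b_2}.\tag{14}$$

*Consequently $d=d_0+A\log d_0+B+O(d_0^{-1}\log^2d_0)$.*

*Proof.* Integration over the three components of $\Omega$ gives

$$2\pi^2G=\sum_{i=1}^2b_i\cdot\Big[S_0\Big(1+\frac1{d+1}\Big)+S_1\Big(1-\frac1{d-1}\Big)\Big]b_i+\frac4d\,b_1\cdot\big[S_0\log(d+1)-S_1\log(d-1)\big]b_2 .$$

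Hence

$$\frac{\partial G}{\partial d}=\frac{\Delta_{11}+\Delta_{22}+4\Delta_{12}(\log d-1)}{2\pi^2d^2}+O(d^{-3}).$$

Also $\sum_im_i\cdot\tau_i=(b_1\cdot m_2-b_2\cdot m_1)/(\pi d)$. Theorem 1 with $j=2$ now gives Eq. (13).

Equation (13) first shows that $d/d_0=1+O(d^{-1}\log d)$. Substituting this back gives the expansion of $d$. ∎

To restore physical units, replace each scalar product $v\cdot v'$ by $\frac12v\cdot Kv'$, and replace $\Delta_{il}$ by $\frac14Kb_i\cdot(H_f^{-1}-H_0^{-1})Kb_l$. This yields Eqs. (1) and (2). The centre of a core is a matter of convention up to a bounded shift. Such a shift changes $B$ but cannot change $A$.

*Cores of lowest energy.* – We now verify the hypothesis of Theorems 1 and 2 for ground states.

**Theorem 3.** *Assume (F1) and (F2). For small $\varepsilon$, the energy $E$ has a minimizer in $\mathcal A$. Every minimizer is a resolved solution along the cheapest chain, with constants independent of $\varepsilon$ and spacings of order $1/\varepsilon$. In particular, for $N=2$ every minimizer obeys Eq. (2).*

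*Proof.* (a) *A smoothing inequality.* Since $W^\varepsilon\ge0$ has a bounded Hessian, $\sqrt{W^\varepsilon}$ is Lipschitz. Thus

$$W^\varepsilon(v)\le2W^\varepsilon(u)+C_1|u-v|^2.$$

Put $s=C_1+1$ and $v=s(s+\Lambda)^{-1}u$. This is the convolution of $u$ with a probability density, and $\Lambda v=s(u-v)$. By Eq. (7), $Q(u)\ge Q(v)+s\|u-v\|_2^2$. Hence

$$E(v)+\|u-v\|_2^2\le E(u)+\int W^\varepsilon(u),\qquad\|v'\|_2=s\|u-v\|_2.\tag{15}$$

(b) *Existence.* Let $\mathcal A_T$ be the set of $u\in\mathcal A$ with total variation at most $T$. It is invariant under dilations and under the map $u\mapsto v$. By Eq. (7), any $u$ can be dilated so that $\int W^\varepsilon(u)\le E_b$ without raising $E$.

On $\mathcal A_T$ we have $|\hat\rho|\le T$, so $\|u-v\|_2\le CT$. Lemma 2(i) applied to $v$, together with Eq. (15), shows that $I_T=\inf_{\mathcal A_T}E$ is finite.

Choose $u_T\in\mathcal A_T$ with $E(u_T)\le I_T+1/T$ and $\int W^\varepsilon(u_T)\le E_b$. Let $v_T$ be its smoothing. Since $E(v_T)\ge I_T$, Eq. (15) gives $\|u_T-v_T\|_2^2\le E_b+1$ for $T\ge1$.

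For large $T$ the trial function of Eq. (9) lies in $\mathcal A_T$. So $v_T$ satisfies all the hypotheses of Lemma 2, with $\Gamma$ independent of $T$ and $\varepsilon$.

Fix a small $\varepsilon$. By Lemma 2(ii), after translation $u_T-b\theta$ is bounded in $L^2$. By Eq. (7) and the upper bound on $E(u_T)$, it is bounded in $H^{1/2}$.

The energy is continuous on $\mathcal A$ and $b\theta+C_c^\infty$ is dense, so $I_T\to\inf_{\mathcal A}E$. By Eq. (7) and Fatou's lemma, $E$ is weakly lower semicontinuous. A weak limit of the $u_T$ is therefore a minimizer.

(c) *Structure.* A minimizer solves Eq. (3), and dilation shows that $\int W^\varepsilon(u)=E_b$. Hence

$$\|u'\|_2^2=\|\nabla W^\varepsilon(u)\|_2^2\le CE_b .$$

Lemma 2(ii) provides the points $x_j$, their spacings, and the bound $\|u-u^0\|_2+\|u\|_\infty\le C$.

It remains to show that $|u-u^0|\le\delta$ for $r\ge R$, with $R$ fixed and $\varepsilon$ small. If this fails, there are $\varepsilon\to0$, minimizers $u_\varepsilon$, and points $y_\varepsilon$ with $r(y_\varepsilon)\to\infty$ at which $|u_\varepsilon-u^0|>\delta$.

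A subsequence of $u_\varepsilon(y_\varepsilon+\cdot)$ converges locally smoothly to a bounded solution $U$ for $W^0$. For some well $a$ it satisfies $U-a\in L^2$ and $|U(0)-a|\ge\delta$. Since $U'$ is bounded, $U\to a$ at both ends.

Thus $U$ is resolved, with one core of zero Burgers vector. Equation (6) gives $\int W^0(U)=0$. By continuity $U\equiv a$, a contradiction. ∎

*The fcc slip plane.* – Let $\mathcal L$ be the triangular lattice and $b$ a shortest lattice vector. Let $Z=\mathcal L\cup(a_1+\mathcal L)$, where $a_1$ is the Shockley vector adjacent to $0$ and $b$. Suppose that the ratio $\kappa$ of the larger eigenvalue of $K$ to the smaller is less than $2$. In the isotropic case $\kappa=1/(1-\nu)$, so this covers $0\le\nu<1/2$.

Then (F2) holds for every line direction. To see this, normalize the smaller eigenvalue and the Euclidean length of $a_1$ to one.

- The chain $(0,a_1,b)$ costs at most $2\kappa<4$. Every other chain with at least two steps costs at least $4$.
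- The single step is more expensive than $(0,a_1,b)$, because $b_1\cdot Kb_2\ge(3-\kappa)/4>0$.
- A lattice chain with at least two steps costs at least $6$, while the single step costs at most $3\kappa<6$.

Threefold symmetry makes the Hessians scalar, $H_0=h_0I$ and $H_f=h_fI$. For isotropic elasticity, Eq. (2) becomes

$$A_{\rm screw}=\frac\mu\pi\Big(\frac1{h_f}-\frac1{h_0}\Big)\frac{3-\kappa^2}{3-\kappa},\qquad A_{\rm edge}=\frac\mu\pi\Big(\frac1{h_f}-\frac1{h_0}\Big)\frac{3\kappa^2-1}{3\kappa-1}.\tag{16}$$

Every ratio $h_f/h_0$ occurs. Let $p(u)=\sum_{i=1}^3(1-\cos k_i\cdot u)$, where the $k_i$ are shortest reciprocal vectors with zero sum. This function vanishes exactly on $\mathcal L$ and has its maximum $9/2$ at $a_1$. For $s>-2/9$, the family

$$\gamma^\varepsilon(u)=p(u)\,p(u-a_1)\,\big(1+s\,p(u)\big)+\tfrac29\,\varepsilon\,p(u)$$

satisfies (F1), with $\gamma_f=\varepsilon$ and $h_f/h_0\to1+9s/2$.

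Suppose that the fault is softer than the crystal, so that $h_f<h_0$ in the limit. For the edge dislocation we then have $d-d_0\to+\infty$, and Eq. (13) gives

$$\gamma_f>\frac{b_1\cdot Kb_2}{2\pi d}$$

for all sufficiently wide ribbons. The classical relation is a strict *lower* estimate in this case, so the sign found in Ref. [6] is not general. The same holds for the screw dislocation when $\nu<1-1/\sqrt3$. Above that value of $\nu$ its logarithmic term changes sign.

*Pole expansions.* – A finite pole expansion cannot represent the cores responsible for the logarithm. Consider an isolated partial, $N=1$, whose density $\rho$ is rational. The $1/x$ term of $w$ then has the same coefficient at both ends. By Lemma 1 these coefficients are $-S_0b_1/\pi$ and $-S_1b_1/\pi$.

A finite pole expansion therefore requires $(S_1-S_0)b_1=0$. For either partial of a pair, this condition forces $A=0$.

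*The dissociation path.* – Inside the ribbon, for $r>1$, Lemma 1 gives in physical units

$$u(x)=a_1-\frac{H_f^{-1}K}{2\pi}\Big(\frac{b_1}{x-x_1}-\frac{b_2}{x_2-x}\Big)+O(\omega_2(r)).\tag{17}$$

If $b_1$ and $b_2$ are independent, the leading terms trace a hyperbola. Its asymptotes are parallel to $H_f^{-1}Kb_1$ and $H_f^{-1}Kb_2$, which in general differ in direction from the Burgers vectors.

At the midpoint of the ribbon, the path misses the fault point by

$$-\frac{H_f^{-1}K(b_1-b_2)}{\pi d}+O\Big(\frac{\log d}{d^2}\Big).$$

This quantifies the reduction of the edge component observed in Ref. [6].

It also provides a check. Take a screw dislocation whose partials have edge components $\pm b_e$, and put $K_e=\mu/(1-\nu)$ and $\zeta=K_e/2h_f$. To leading order, the energy at the midpoint exceeds $\gamma_f$ by $4K_eb_e^2\zeta/(\pi d)^2$. This agrees with the edge correction in Eq. (9) of Ref. [6] at $\alpha=1$. When $A\ne0$, the logarithmic term in Eq. (13) eventually dominates that correction.

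*The Peierls stress.* – In Nabarro's rigid-translation approximation [2], with atomic rows of spacing $h$,

$$|b|\,\sigma_P=\max_l|\Phi'(l)|,\qquad \Phi(l)=h\sum_{i\in\mathbb Z}\gamma(u(l+ih)).$$

Take minimizers with $N=2$. Every sequence $\varepsilon\to0$ has a subsequence along which $u(x_j+\cdot)$ converges locally smoothly to an isolated partial $U_j$, for $j=1,2$.

By Lemma 1 and dominated convergence, $m_j$ tends to the corresponding moment of $U_j$, taken over the whole line. Hence $B$ tends to a constant $B_*$ determined by the isolated partials. Define

$$P_j(l)=h\sum_i(\gamma^0\circ U_j)'(l+ih),\qquad F(s)=\max_l|P_1(l)+P_2(l-s)|.$$

The function $F$ is continuous and $h$-periodic.

**Corollary.** *Along such a subsequence,*

$$|b|\,\sigma_P=F(d_0+A\log d_0+B_*)+o(1).$$

*Proof.* Lemma 1 gives $(\gamma(u))'=O(\omega_1(r)\omega_2(r))$. Rows with $r>L$ therefore contribute $O(1/L)$ to $\Phi'$, uniformly in $l$ and $\varepsilon$. On the remaining rows the profiles converge. Thus

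$$\Phi'(l)=P_1(l-x_1)+P_2(l-x_2)+o(1)$$

uniformly in $l$, and $|b|\sigma_P=F(d)+o(1)$. Now use Eq. (2) and the uniform continuity of $F$. ∎

It is known that the Peierls stress depends on how the width matches the lattice period [16]. To predict that match one needs $d$ with an absolute error that tends to zero. Equation (2) provides this, whereas the error of Eq. (1) grows without bound when $A$ has a nonzero limit.

## IV. Conclusions

We have proved a force law for any number of partial dislocations in the multicomponent PN model, with error $O(d^{-3}\log^2d)$. For two partials it determines the width up to a vanishing error, and it applies to all cores of lowest energy under (F1) and (F2). The first correction to the classical width is logarithmic. It depends on the γ-surface only through the positions and curvatures of its two wells, and the interior of the cores enters first in the constant term.

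The results are asymptotic in the ratio of core size to ribbon width, so they do not describe compact cores such as that of TiAl. We have not proved that an isolated partial has a unique core. If it has several, $B_*$ and $F$ may depend on which one occurs, while $A$ does not.

## References

1. J. P. Hirth and J. Lothe, *Theory of Dislocations*, 2nd ed. (Wiley, 1982).
2. R. Peierls, Proc. Phys. Soc. **52**, 34 (1940); F. R. N. Nabarro, *ibid.* **59**, 256 (1947).
3. V. Vitek, Philos. Mag. **18**, 773 (1968).
4. D. J. H. Cockayne and V. Vitek, Phys. Status Solidi B **65**, 751 (1974).
5. G. Schoeck, Philos. Mag. A **69**, 1085 (1994); Acta Mater. **45**, 2597 (1997).
6. O. N. Mryasov, Yu. N. Gornostyrev and A. J. Freeman, Phys. Rev. B **58**, 11927 (1998).
7. L. Lejček, Czech. J. Phys. B **26**, 294 (1976).
8. A. Hunter, R. F. Zhang, I. J. Beyerlein, T. C. Germann and M. Koslowski, Modelling Simul. Mater. Sci. Eng. **21**, 025015 (2013).
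9. B. A. Szajewski, A. Hunter and D. J. Luscher, Comput. Mater. Sci. **147**, 243 (2018).
10. A. Bach, M. Cicalese, A. Garroni and G. Orlando, arXiv:2407.03975.
11. A. Garroni and M. A. Palladino, arXiv:2611.14478.
12. X. Cabré and J. Solà-Morales, Commun. Pure Appl. Math. **58**, 1678 (2005).
13. M. d. M. González and R. Monneau, Discrete Contin. Dyn. Syst. **32**, 1255 (2012).
14. A. J. E. Foreman, Acta Metall. **3**, 322 (1955).
15. F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, 1994); M. Kurzke, Calc. Var. Partial Differ. Equ. **26**, 1 (2006).
16. W. Benoit, M. Bujard and G. Gremaud, Phys. Status Solidi A **104**, 427 (1987).
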